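\documentclass[11pt]{article}

\usepackage[a4paper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\epsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}[1]{\mathbb{E}[#1]}

\begin{document}

\title{A Square-Root-Logarithmic Approximation Threshold\\ for Fair Repetitive Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair repetitive scheduling, each of $n$ clients brings one job to a single machine on each of $m$ days, and the daily sequences should be chosen so that the worst-off client accumulates as little cost as possible. When the cost of a job is its completion time, Hermelin, Segev, and Shabtay recently gave a $2$-approximation, and proposed the study of other objectives.

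We determine the approximability of this problem, up to lower-order factors, when every job has its own non-negative, non-decreasing cost function. With $N=nm$ standing for the number of jobs, our main results are the following:
\begin{itemize}
\item For arbitrary cost functions, there is a deterministic polynomial-time $O(\sqrt{\log N})$-approximation.

\item The exponent $1/2$ is optimal. For every $\eps>0$, it is NP-hard to attain a factor of $(\log N)^{1/2-\eps}$, even when a client's cost is its number of tardy jobs, or its weighted tardiness with unit processing times.
\end{itemize}
The algorithm lets each client draw a stratified sample from a fractional solution, and then repairs each day separately. The lower bound rests on a game, played across the days, that forces every fair schedule to reveal short lists of labels for a Label Cover instance.
\end{abstract}

\section{Introduction}
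\label{sec:intro}

A service provider that faces the same clients day after day cannot serve all of them early on any single day. It can, however, compensate tomorrow those who were delayed today. Fair repetitive scheduling, introduced by Heeger et al.~\cite{Heeger23} and broadened by Hermelin et al.~\cite{Hermelin25}, turns this idea into an optimization problem. One fixes a quality of service measure, adds it up over the days for each client, and minimizes the largest of these sums.

Much is known about the exact complexity of such problems, and far less about their approximability. Hermelin, Segev, and Shabtay~\cite{HSS25} obtained a constant factor for total completion time, and named alternative objective functions as a direction for further work. The present paper treats all non-negative regular measures at once. We show that a single algorithm approximates all of them within a factor well below logarithmic, and that this factor is essentially the best possible for the number of tardy jobs, which is the measure the framework started from.

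\subsection{Model description and notation}

\paragraph{Input and solutions.} There are $n$ clients and $m$ days, and we write $N=nm$. On day $i\in[m]$, client $j\in[n]$ has one job $(i,j)$, whose processing time $p_{i,j}$ is a positive integer. We let $P_i=\sum_{j} p_{i,j}$. A solution $\pi=(\pi_1,\ldots,\pi_m)$ lists one permutation of the jobs per day. Each day starts at time~$0$, and $C_{i,j}(\pi)$ denotes the completion time of job $(i,j)$.

\paragraph{Objective.} Job $(i,j)$ has a non-decreasing cost function $f_{i,j}$, which takes non-negative integer values and can be evaluated in polynomial time. We wish to minimize
\[ K(\pi) ~=~ \max_{j\in[n]} F_j(\pi), \qquad\text{where}\qquad F_j(\pi) ~=~ \sum_{i\in[m]} f_{i,j}(C_{i,j}(\pi)), \]
and we denote the optimum by $K^*$. We call this problem, $1|\mathrm{rep}|\max_j\sum_i f_{i,j}(C_{i,j})$, the \emph{general model}. It includes completion time, waiting time, tardiness, and the number of tardy jobs, with or without weights. Two special cases will appear in our lower bounds. In the \emph{tardy-jobs model}, $f_{i,j}(t)$ is $1$ if $t$ exceeds a due date $d_{i,j}$, and $0$ otherwise. In the \emph{weighted-tardiness model}, $f_{i,j}(t)=w_{i,j}\cdot\max\{0,t-d_{i,j}\}$. Throughout, $\log$ is the binary logarithm.

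\subsection{Prior work and open questions}

\paragraph{Hardness results.} Heeger et al.~\cite{Heeger23} proved that the tardy-jobs model is strongly NP-hard, even with a common due date. Hermelin et al.~\cite{Hermelin25} proved strong NP-hardness for completion time, waiting time, and lateness. For completion time, their reduction excludes factors below $38/37$ (see~\cite{HSS25}). Koren, Pinedo, and Shabtay~\cite{KPS26} recently showed that three days suffice for NP-hardness under completion time, and that two suffice under waiting time and tardiness.

\paragraph{Algorithmic findings.} With a single day, the general model is solved exactly by Lawler's rule~\cite{Lawler73}. The tardy-jobs model with unit processing times reduces to bipartite matching~\cite{Heeger23}. The latter paper also approximates the number of on-time days when all days are identical and share one due date. For completion time, Hermelin, Segev, and Shabtay~\cite{HSS25} gave an LP-based $2$-approximation, a polynomial-time approximation scheme for $m=O(1)$, and better guarantees for day-invariant processing times. Their rounding at most doubles the fractional completion time of every job. Such a guarantee says nothing about a job with a due date, whose cost may jump after an arbitrarily short delay.

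\paragraph{Open questions.} To the best of our knowledge, these results leave three basic questions unanswered:
\begin{itemize}
\item \emph{Beyond completion time}: Does every regular measure admit a constant-factor approximation? If not, what is the best ratio that can be guaranteed for all of them?
\item \emph{Tardy jobs}: How well can the original problem of the framework be approximated, with either an arbitrary or a constant number of days?
\item \emph{Lotteries}: If a random solution is fair to every client in expectation, how much is lost by insisting on a single deterministic solution?
\end{itemize}

\subsection{Main results}

We answer the first two questions up to lower-order factors, and the third up to a constant. Our results concern the framework as a whole; they do not improve the factor of $2$ for completion time.

\paragraph{The general model: $\boldsymbol{O(\sqrt{\log N})}$-approximation.} Independently rounding a suitable linear relaxation gives a factor of $O(\log N)$. In Section~\ref{sec:alg}, we obtain its square root. Each client samples the fractional solution at rate $\lambda$, in a way that always costs it $O(\lambda K^*)$. The days are then repaired, with any given job being involved with probability $e^{-\Omega(\lambda)}$. Since a client has only one job per day, its repair cost exceeds $\lambda K^*$ with probability $e^{-\Omega(\lambda^2)}$, so $\lambda\approx\sqrt{\log N}$ suffices.

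\begin{theorem} \label{thm:alg}
The general model admits a deterministic polynomial-time $O(\sqrt{\log N})$-approximation.
\end{theorem}

\paragraph{The due-date models: Matching inapproximability.} In Section~\ref{sec:hard}, we prove that the square root is inherent to the problem.

\begin{theorem} \label{thm:hard}
The following statements hold for the tardy-jobs model, and for the weighted-tardiness model with unit processing times.
\begin{enumerate}
\item For every $\eps\in(0,\frac12)$, approximation within factor $(\log N)^{1/2-\eps}$ is NP-hard.
\item For some constant $c>0$, there is no polynomial-time approximation within factor $c\sqrt{\log N}/(\log\log N)^2$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(\nu^{O((\log\log\nu)^2)})$, where $\nu$ is the input length.
\end{enumerate}
\end{theorem}

\paragraph{The tardy-jobs model: $\boldsymbol{m=O(1)}$ days.} Here, a factor of $m$ is trivial: sequencing by due dates is optimal when $K^*=0$, and every solution has value at most $m$. In contrast to the approximation scheme for completion time, the trivial factor is optimal up to a constant.

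\begin{theorem} \label{thm:const}
For every fixed $m\geq10$, it is NP-hard to distinguish between $m$-day instances of the tardy-jobs model with $K^*\leq1$ and those with $K^*\geq\lceil m/9\rceil$.
\end{theorem}

\paragraph{The general model: Lotteries versus schedules.} Our last result needs no complexity assumption. For an integer $K\geq1$, call a distribution over solutions \emph{$K$-fair} when every client has an expected cost of at most $K$, and no single job ever costs more than $K$.

\begin{theorem} \label{thm:lottery}
Every instance that has a $K$-fair distribution satisfies $K^*=O(\sqrt{\log N})\cdot K$. Conversely, there are arbitrarily large tardy-jobs instances that have a $1$-fair distribution and satisfy $K^*=\Omega(\sqrt{\log N})$.
\end{theorem}

\subsection{Related work}

We borrow tools from three lines of research.

\paragraph{Scheduling with general costs.} Bansal and Pruhs~\cite{BansalPruhs14} recast the minimization of $\sum_j f_j(C_j)$ as a geometric covering problem, strengthened by the knapsack-cover inequalities of Carr et al.~\cite{Carr00}. Without release dates, this problem amounts to covering demands on a line by intervals~\cite{Cheung17,Hohn18}. Sections~\ref{subsec:cover} and~\ref{subsec:lp} follow these papers, with one budget per client in place of a single objective.

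\paragraph{Sampling and rounding.} Making each set responsible for a few covering constraints, and forcing it into the solution when one of them is missed, is the idea behind the quasi-uniform sampling of Varadarajan~\cite{Varadarajan10} and Chan et al.~\cite{Chan12}. Their guarantees concern one linear objective, whereas we must control $n$ objectives simultaneously. For this purpose, we combine their idea with the sort-and-group device of Shmoys and Tardos~\cite{ShmoysTardos93}, and derandomize in the manner of Raghavan~\cite{Raghavan88}. We note that the general model contains makespan minimization on unrelated machines~\cite{LST90}. To see this, create a day for each job and a client for each machine, use unit processing times, and charge only the client who is served last.

\paragraph{Hardness of min-max problems.} Super-constant lower bounds are known for vector scheduling~\cite{ChekuriKhanna04,Sandeep21}, and for congestion and machine minimization, where Chuzhoy and Naor~\cite{ChuzhoyNaor06} used recursively nested constructions. Testing several neighbors of a Label Cover vertex for total disagreement goes back to the set cover reductions of Feige~\cite{Feige98} and Moshkovitz~\cite{Moshkovitz15}, and Lemma~\ref{lem:tuples} is a variant of their argument. The new ingredients of our reduction are the decoding game of Section~\ref{subsec:game} and the staged merging of its outcomes in Section~\ref{subsec:stages}.

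\section{The General Model: \texorpdfstring{$\boldsymbol{O(\sqrt{\log N})}$}{O(sqrt(log N))}-Approximation}
\label{sec:alg}

This section proves Theorem~\ref{thm:alg} and the upper bound in Theorem~\ref{thm:lottery}. By adding a day or a client with zero costs, we may assume that $n,m\geq2$. We fix an integer $K\geq1$, which serves as a guess of $K^*$, and set
\[ \lambda ~=~ \max\big\{120,\ \lceil 2\sqrt{\ln N}\,\rceil\big\} \qquad\text{and}\qquad k ~=~ \lambda^2 ~\geq~ 4\ln N. \]

\paragraph{Outline.} Sections~\ref{subsec:cover} and~\ref{subsec:lp} pass to a covering problem and compute a fractional solution whose values are multiples of $\frac{1}{6k}$. Section~\ref{subsec:windows} shows that it then suffices to hit a sparse family of $k$-element sets, called windows. Section~\ref{subsec:sample} hits them by sampling and repairing, and Section~\ref{subsec:alg_end} adds up the costs.

\subsection{Items and covers} \label{subsec:cover}

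\paragraph{Definitions and notation.} Let $h=\lceil\log m\rceil$, and for $0\leq\ell\leq h$, let $c_\ell=2^{\ell-h}K$. Thus, $c_0\leq K/m$ and $c_h=K$. Let $d_{i,j,\ell}$ be the largest $t\in[P_i]$ with $f_{i,j}(t)\leq c_\ell$, or $0$ if there is no such $t$. These values are found by binary search.

For every job $(i,j)$ and every $\ell\in[h]$, we create an \emph{item} $e=(i,j,\ell)$, which stands for the permission to finish this job as late as $d_{i,j,\ell}$. It has size $p_e=p_{i,j}$, cost $c_e=c_\ell\leq K$, and interval $[d_{i,j,\ell-1},d_{i,j,\ell})$. The items of a single job have disjoint intervals. Let $\I$ be the set of all items, and let $\I^j$ be those of client $j$. We write $p(\cdot)$ and $c(\cdot)$ for total size and total cost.

A \emph{checkpoint} is a pair $q=(i,t)$ where $t=d_{i,j,\ell}$ for some $j\in[n]$ and $0\leq\ell\leq h$. There are at most $N(h+1)\leq N^2$ checkpoints. We let $\I_q$ be the set of day-$i$ items whose interval contains $t$, and define the demand of $q$ as
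\[ D_q ~=~ \sum_{j:\, d_{i,j,0}\leq t} p_{i,j} \;-\; t. \]
A set $S\subseteq\I$ is a \emph{cover} when $p(S\cap\I_q)\geq D_q$ for every checkpoint $q$.

\begin{lemma} \label{lem:cover}
\begin{enumerate}
\item If no job costs more than $K$ in a solution $\pi$, then there is a cover $S$ with $c(S\cap\I^j)\leq4F_j(\pi)$ for every client $j$.
\item Given a cover $S$, we can compute in polynomial time a solution in which every job costs at most $K/m$ plus the largest cost of its items in $S$ (taken as $0$ if there are none).
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, let $S$ consist of all items $(i,j,\ell)$ with $d_{i,j,\ell-1}<C_{i,j}(\pi)$. Each of them has $c_\ell=2c_{\ell-1}<2f_{i,j}(C_{i,j}(\pi))$, so the cost bound follows by summing a geometric series. Consider a checkpoint $q=(i,t)$. The jobs completed by time $t$ have total size at most $t$. Hence, the jobs with $d_{i,j,0}\leq t<C_{i,j}(\pi)$ have total size at least $D_q$. Since $C_{i,j}(\pi)\leq d_{i,j,h}$, each of these jobs has an item whose interval contains $t$, and that item belongs to $S$.

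For the second claim, give job $(i,j)$ the deadline $\bar d_{i,j}=d_{i,j,\ell}$, where $\ell$ is the largest index with $(i,j,\ell)\in S$, or $\ell=0$ if there is none. Sequence each day by non-decreasing deadlines. For a checkpoint $q=(i,t)$, the items in $S\cap\I_q$ belong to distinct jobs, each with $d_{i,j,0}\leq t<\bar d_{i,j}$. Therefore,
\[ \sum_{j:\,\bar d_{i,j}\leq t} p_{i,j} ~\leq~ \sum_{j:\,d_{i,j,0}\leq t} p_{i,j} - p(S\cap\I_q) ~\leq~ t. \]
Taking $t=\bar d_{i,j}$ shows that job $(i,j)$ meets its deadline, and hence costs at most $c_\ell$.
\end{proof}

\subsection{LP relaxation and discretization} \label{subsec:lp}

\paragraph{The linear relaxation.} For $A\subseteq\I$, let $D_q(A)=D_q-p(A\cap\I_q)$. We look for $x\in[0,1]^{\I}$ such that
\begin{alignat}{2}
& \sum_{e\in\I^j} c_e x_e ~\leq~ 4K & \qquad & \forall\, j\in[n], \label{lp:budget} \\
& \sum_{e\in\I_q\setminus A} \min\{p_e,D_q(A)\}\cdot x_e ~\geq~ D_q(A) & & \forall\, q,\ \forall\, A\subseteq\I \text{ with } D_q(A)>0. \label{lp:kc}
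\end{alignat}
The incidence vector of any cover satisfies the knapsack-cover inequalities~\eqref{lp:kc}. By Lemma~\ref{lem:cover}, the program is therefore feasible when $K\geq K^*$. By averaging incidence vectors, it is also feasible whenever a $K$-fair distribution exists.

Following Carr et al.~\cite{Carr00}, we run the ellipsoid method~\cite{GLS81} with a partial separation oracle. Given $x$, the oracle tests the bounds $0\leq x_e\leq1$, the constraints~\eqref{lp:budget}, and the constraints~\eqref{lp:kc} for the single set
\[ A ~=~ \{e\in\I : x_e\geq1/6\}. \]
It returns a violated inequality if it finds one, and otherwise we stop. In polynomial time, we either learn that the program is infeasible, or obtain a vector $x$ that passes all these tests. From now on, we fix such a vector and its set $A$. By~\eqref{lp:budget},
\begin{equation} \label{eq:costA}
c(A\cap\I^j) ~\leq~ 24K \qquad \text{for every } j\in[n].
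\end{equation}
We write $R_q=D_q(A)$, and call $q$ \emph{unmet} when $R_q>0$.

\paragraph{Discretization.} We next replace the remaining fractional values by small integer multiplicities.

\begin{lemma} \label{lem:mult}
We can compute in polynomial time integers $\mu_e\in\{0,\ldots,k\}$, for $e\in\I\setminus A$, such that every client $j$ and every unmet checkpoint $q$ satisfy
\begin{equation} \label{eq:mult}
\sum_{e\in\I^j\setminus A} c_e\mu_e ~\leq~ 48kK \qquad\text{and}\qquad \sum_{e\in\I_q\setminus A}\min\{p_e,R_q\}\cdot\mu_e ~\geq~ 3kR_q.
\end{equation}
\end{lemma}
\begin{proof}
Independently round each $6kx_e<k$ up or down to an integer $\mu_e$ with $\ex{\mu_e}=6kx_e$. Since $1+y\leq\exp(y)$, we have $\ex{(1+y)^{\mu_e}}\leq\exp(6kx_ey)$ for every $y>-1$. Define
\[ Z_j ~=~ 2^{-48k}\prod_{e\in\I^j\setminus A}\Big(1+\frac{c_e}{K}\Big)^{\mu_e} \qquad\text{and}\qquad Z_q ~=~ 2^{3k}\prod_{e\in\I_q\setminus A}\Big(1-\frac{\min\{p_e,R_q\}}{2R_q}\Big)^{\mu_e}. \]
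For $a\in[0,1]$, we have $1+a\geq2^a$ and $1-a/2\geq2^{-a}$. Thus, if an inequality in~\eqref{eq:mult} fails, the corresponding variable $Z_j$ or $Z_q$ exceeds $1$. On the other hand, \eqref{lp:budget} and~\eqref{lp:kc} give $\ex{Z_j}\leq2^{-48k}\exp(24k)$ and $\ex{Z_q}\leq2^{3k}\exp(-3k)$. Both bounds are at most $\exp(-0.9k)\leq N^{-3.6}$, so the sum of all these variables has expectation at most $2N^{-1.6}<1$. Its conditional expectations are sums of explicit rational products. We can therefore fix the values $\mu_e$ one at a time while keeping the conditional expectation below $1$.
\end{proof}

\subsection{Windows} \label{subsec:windows}

We create $\mu_e$ \emph{copies} of each item $e\notin A$, all with the job, size, cost, and interval of $e$. For each day, we fix an order of its copies by non-increasing size, in which the copies of every item are consecutive. The \emph{list} of a checkpoint $q$ consists of the copies of the items in $\I_q\setminus A$, in this order. A \emph{window} is a set of $k$ consecutive entries in the list of some checkpoint. There are polynomially many windows, and windows of different days are disjoint.

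\begin{lemma} \label{lem:hit}
If a set $H$ of copies intersects every window, then $A$ and the items that have a copy in $H$ together form a cover.
\end{lemma}
\begin{proof}
It suffices to consider an unmet checkpoint $q$. Let $\hat p$ denote sizes truncated at $R_q$, which are non-increasing along the list of $q$. Cut this list into consecutive blocks $B_1,\ldots,B_g$ of $k$ copies each, followed by a block $B_{g+1}$ of fewer than $k$ copies. For $b\in[g]$, the block $B_b$ is a window, so we may pick $y_b\in H\cap B_b$. As $k\hat p(y_b)\geq\hat p(B_{b+1})$, inequality~\eqref{eq:mult} gives
\[ \sum_{b\in[g]}\hat p(y_b) ~\geq~ \frac{3kR_q-\hat p(B_1)}{k} ~\geq~ 2R_q. \]
Every item has at most $k$ copies, which are consecutive, so it is represented at most twice among $y_1,\ldots,y_g$. The distinct items represented there thus have total size at least $R_q$.
\end{proof}

A copy with a long interval may belong to a very large number of windows. Nevertheless, the responsibility for hitting them can be spread evenly.

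\begin{lemma} \label{lem:guard}
We can choose in polynomial time one member of each window, called its \emph{guard}, such that every copy guards at most $2k^2$ windows.
\end{lemma}
\begin{proof}
Fix a day and a non-empty set $G$ of its copies. We claim that at most $2k|G|$ windows are contained in $G$. Sweep over time, and maintain the ordered sequence of those copies in $G$ whose interval contains the current time. This sequence is initially empty, and it undergoes at most $2|G|$ single insertions and deletions. Each operation creates at most $k$ new sets of $k$ consecutive entries. Every window contained in $G$ is such a set at the time of its checkpoint, which proves the claim.

Since each window has $k$ members, some copy in $G$ belongs to at most $2k^2$ of the windows contained in $G$. Start with $G$ being the set of all copies of the day. Repeatedly find such a copy, make it the guard of these windows, and delete it from $G$. Every window receives its guard when its first member is deleted.
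\end{proof}

\subsection{Sampling and repairing} \label{subsec:sample}

\paragraph{The sample.} For each client $j$, we sort its copies from all days by non-increasing cost, and cut the resulting sequence into \emph{strata} of exactly $\lambda$ copies. The last stratum is padded with zero-cost dummies, which lie in no window. A \emph{sample} selects exactly one copy from every stratum of every client. The copy selected from the first stratum costs at most $K$, and any other selected copy costs no more than the average cost in the preceding stratum. By~\eqref{eq:mult}, in every sample, each client pays at most
\begin{equation} \label{eq:costSample}
K+\frac{48kK}{\lambda} ~=~ (48\lambda+1)\cdot K.
\end{equation}

\paragraph{The repair.} Whenever a window contains no selected copy, we declare its guard to be a \emph{repair copy}. The selected copies and the repair copies together intersect all windows. Let $Y_{i,j}\in[0,K]$ be the largest cost of a repair copy of job $(i,j)$, or $0$ if there is none.

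\begin{lemma} \label{lem:repair}
We can compute in polynomial time a sample for which $\sum_{i\in[m]}Y_{i,j}\leq\lambda K$ for every client $j$.
\end{lemma}
\begin{proof}
We decide the strata one at a time. At any moment, let $\psi_W=0$ if the window $W$ contains a selected copy. Otherwise, let $\psi_W=(1-1/\lambda)^{u}$, where $u$ is the number of copies of $W$ in undecided strata. Let $\mathcal{W}_{i,j}$ be the set of windows guarded by copies of job $(i,j)$, and let $c_W$ be the cost of the guard of $W$. The potential of client $j$ is
\[ \Phi_j ~=~ \prod_{i\in[m]}\Big(1+2^\lambda\sum_{W\in\mathcal{W}_{i,j}}\frac{c_W}{K}\cdot\psi_W\Big). \]

Initially, $\psi_W=(1-1/\lambda)^{k}\leq\exp(-\lambda)$. By Lemma~\ref{lem:guard} and~\eqref{eq:mult}, we also have $\sum_i\sum_{W\in\mathcal{W}_{i,j}}c_W/K\leq2k^2\cdot48k=96\lambda^6$. Hence, initially,
\[ \ln\Phi_j ~\leq~ 96\lambda^6\cdot2^\lambda\cdot\exp(-\lambda) ~\leq~ 1, \]
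where the last inequality holds for all $\lambda\geq120$.

Suppose now that the next stratum selects a uniformly random copy. We claim that no potential increases in expectation. After expanding the product, $\Phi_j$ is a non-negative combination of terms $\prod_W\psi_W$. In each term, the windows come from distinct days, and are therefore pairwise disjoint. If their union contains $a$ copies of the current stratum, the term becomes zero with probability $a/\lambda$, and is otherwise multiplied by $(1-1/\lambda)^{-a}$. The claim follows from Bernoulli's inequality, $1-a/\lambda\leq(1-1/\lambda)^a$. Consequently, one of the $\lambda$ possible selections does not increase $\sum_j\Phi_j$. We find it by evaluating the potentials in their product form.

At termination, $\Phi_j\leq3n$ for every $j$, and $\psi_W$ is the indicator of $W$ being missed by the sample. The $i$-th factor of $\Phi_j$ is thus at least $1+2^\lambda Y_{i,j}/K$. By convexity, and since $Y_{i,j}\leq K$, the latter is at least $2^{\lambda Y_{i,j}/K}$. It follows that
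\[ \sum_{i\in[m]}Y_{i,j} ~\leq~ \frac{\log(3n)}{\lambda}\cdot K ~\leq~ \lambda K. \qedhere \]
\end{proof}

\subsection{Approximate schedule and analysis} \label{subsec:alg_end}

Let $S$ consist of $A$ and of all items that have a selected copy or a repair copy. By Lemma~\ref{lem:hit}, $S$ is a cover, and we convert it into a solution $\pi$ by Lemma~\ref{lem:cover}. Combining~\eqref{eq:costA}, \eqref{eq:costSample}, and Lemma~\ref{lem:repair}, every client $j$ has
\[ F_j(\pi) ~\leq~ K+24K+(48\lambda+1)K+\lambda K ~=~ (49\lambda+26)\cdot K. \]
Such a solution is produced whenever the relaxation is feasible, which proves the upper bound in Theorem~\ref{thm:lottery}.

To obtain Theorem~\ref{thm:alg}, we first sequence each day by the last time at which a job costs nothing. If $K^*=0$, this solution is optimal. Otherwise, we try $K=1,2,4,\ldots$ until the ellipsoid method returns a vector $x$. This happens for some $K<2K^*$, after polynomially many attempts, and the resulting solution has $K(\pi)\leq(98\lambda+52)\cdot K^*=O(\sqrt{\log N})\cdot K^*$.

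\section{The Due-Date Models: Matching Inapproximability}
\label{sec:hard}

This section proves Theorems~\ref{thm:hard} and~\ref{thm:const}, as well as the lower bound in Theorem~\ref{thm:lottery}.

\paragraph{Outline.} Section~\ref{subsec:trees} introduces a cut problem on trees that embeds into both models. Section~\ref{subsec:rounds} describes the operation by which we grow the trees, which already suffices for Theorem~\ref{thm:lottery}. After recalling Label Cover in Section~\ref{subsec:lc}, we show in Section~\ref{subsec:game} how to make a low-congestion cut commit to a short list of labels for one vertex. Section~\ref{subsec:stages} combines inconsistent commitments until some client is overloaded, and Section~\ref{subsec:params} sets the parameters.

\subsection{The tree cut problem} \label{subsec:trees}

\paragraph{Definitions.} An instance consists of $m$ rooted trees, one per day, and $n$ clients. Every non-root node is owned by a client, and no client owns two nodes of the same tree. Some non-root leaves are marked as \emph{terminals}. Given a set $S$ of non-root nodes, we say that a node is \emph{covered} when it or one of its ancestors belongs to $S$. The set $S$ is a \emph{cut} when it covers all terminals. Its \emph{congestion} is the largest number of its nodes that are owned by a single client.

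\begin{lemma} \label{lem:tardy}
A tree cut instance can be converted in polynomial time into a tardy-jobs instance with the same days and clients, such that the following holds. In any solution, the tardy jobs include the nodes of a cut. Conversely, for any cut, there is a solution in which only nodes of this cut are tardy. In particular, $K^*$ equals the minimum congestion of a cut.
\end{lemma}
\begin{proof}
Consider one tree, and delete all non-root nodes whose subtree contains no terminal. Number the terminals $1,\ldots,\tau$ in depth-first order, so that the terminals in the subtree of any non-root node $v$ form an interval $[a_v,b_v]$. With $B=n+1$, the owner of $v$ receives a job with processing time $p_v=B^{b_v}$ and due date $d_{a_v}$, where
\[ d_t ~=~ \sum_{v:\,a_v\leq t}p_v \;-\; B^t. \]
Terminal $t$ itself has $a_v=t$ and $p_v=B^t$, and so $0\leq d_1<\cdots<d_\tau$. All these numbers have polynomially many bits. Every other client receives a unit job that is due at the end of the day. Such jobs can be placed last, and are never tardy.

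By the earliest-due-date rule, all jobs outside a set $S$ of nodes can be on time if and only if $\sum_{v\notin S:\,a_v\leq t}p_v\leq d_t$ for every $t\in[\tau]$. This inequality is equivalent to
\[ \sum_{v\in S:\,a_v\leq t}B^{b_v} ~\geq~ B^t. \]
The nodes with $b_v<t$ contribute at most $nB^{t-1}<B^t$ in total. Hence, the inequality holds if and only if some $v\in S$ has $a_v\leq t\leq b_v$, that is, if and only if $S$ covers terminal $t$.
\end{proof}

For weighted tardiness, the trees can be laid out along the time axis, with no need for large processing times. The proof of the next claim appears in Appendix~\ref{app:wt}.

\begin{lemma} \label{lem:wt}
Given an integer $\kappa\geq1$ and a tree cut instance of height at most $H$, we can compute, in time polynomial in $nm(2\kappa+4)^H$, an integer $M\geq1$ and an $m$-day weighted-tardiness instance with unit processing times, such that:
\begin{enumerate}
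\item If some cut has congestion at most $1$, then $K^*\leq2M$.
\item If every cut has congestion greater than $\kappa$, then $K^*>\kappa M$.
\end{enumerate}
\end{lemma}

\subsection{Positions and rounds} \label{subsec:rounds}

\paragraph{Growing the trees.} Fix an integer $\kappa\geq1$, which is the congestion we wish to rule out. We start with $m$ isolated roots and no clients. A \emph{position} is a tuple $z=(z_1,\ldots,z_m)$, where $z_i$ is a node of tree $i$. To play a \emph{round} at $z$, we attach a new child $v_i$ to every $z_i$, and create a new client who owns $v_1,\ldots,v_m$. For every set $X\subseteq[m]$ with $|X|\leq\kappa$, this round has a \emph{successor} position $z^X$, given by
\[ z^X_i ~=~ \begin{cases} z_i & \text{if } i\in X, \\ v_i & \text{if } i\notin X. \end{cases} \]
We say that the days in $X$ are \emph{blocked}. Every round has at most $2^m$ successors.

A position is \emph{free} with respect to a set $S$ when none of its nodes is covered by $S$. The position consisting of the roots is always free.

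\begin{lemma} \label{lem:free}
If $S$ has congestion at most $\kappa$, then every round played at a free position has a free successor.
\end{lemma}
\begin{proof}
The set $X=\{i:v_i\in S\}$ has size at most $\kappa$, and $z^X$ is free.
\end{proof}

\paragraph{Concluding the proof of Theorem~\ref{thm:lottery}.} Let $m=2\kappa$. Play a round at the roots, then at each of its successors, and so on, for $2m$ rounds along every branch. This creates at most $2^{2m^2}$ clients. Mark the nodes at depth $m$ as terminals, and delete all deeper nodes.

Suppose that some cut has congestion at most $\kappa$. Viewing it as a set of nodes in the trees before the deletion, we can follow free positions for all $2m$ rounds. In each round, at least $m/2$ days descend by one level. Hence, some day reaches depth $m$, and its node there is an uncovered terminal, which is a contradiction. The instance given by Lemma~\ref{lem:tardy} therefore has $K^*>m/2=\Omega(\sqrt{\log N})$.

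On the other hand, for each $\ell\in[m]$, the nodes at depth $\ell$ form a cut. When $\ell$ is uniformly random, every node is chosen with probability $1/m$, and every client owns at most $m$ nodes. The corresponding distribution over solutions is thus $1$-fair.

\subsection{Label Cover} \label{subsec:lc}

A Label Cover instance $\mathcal{G}$ consists of a bipartite multigraph $(U,W,E)$ without isolated vertices, alphabets $\Sigma$ and $\Sigma'$ with $|\Sigma|\geq2$, and a map $\rho_e:\Sigma\to\Sigma'$ for every edge $e$. A labeling $\sigma$ assigns labels from $\Sigma$ to $U$ and labels from $\Sigma'$ to $W$. It satisfies $e=(u,w)$ when $\rho_e(\sigma(u))=\sigma(w)$. The largest fraction of edges satisfied by a labeling is denoted by $\val(\mathcal{G})$. We rely on two known results.

\begin{lemma}[Moshkovitz and Raz~\cite{MR10}] \label{lem:mr}
There is a constant $\gamma\geq1$ with the following property. For every $\delta\in[\frac{1}{\log\nu},\frac12]$, a 3SAT formula of size $\nu$ can be mapped to a Label Cover instance with $|E|\leq(\nu/\delta)^{\gamma}$ and $\log|\Sigma|\leq\delta^{-\gamma}$, in time polynomial in $\nu$ and $|\Sigma|$. Its value is $1$ if the formula is satisfiable, and at most $\delta$ otherwise.
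\end{lemma}

\begin{lemma}[Dinur and Steurer~\cite{DS14}] \label{lem:ds}
Let $\mathcal{G}^{\otimes t}$ be the $t$-fold parallel repetition of $\mathcal{G}$, which has edge set $E^t$ and left alphabet $\Sigma^t$. If $\val(\mathcal{G})=1$, then $\val(\mathcal{G}^{\otimes t})=1$. If $\val(\mathcal{G})\leq\delta$, then $\val(\mathcal{G}^{\otimes t})\leq(4\delta)^{t/4}$.
\end{lemma}

An \emph{$r$-star} is a sequence $(e_0,\ldots,e_{r-1})$ of edges $e_a=(u_a,w)$ with a common endpoint $w\in W$, where repetitions are allowed. We say that lists $L_0,\ldots,L_{r-1}\subseteq\Sigma$ \emph{disagree} on this star when the sets $\rho_{e_a}(L_a)$ are pairwise disjoint.

\begin{lemma} \label{lem:tuples}
Let $m\geq3$ and $2\leq r\leq m$. We can construct in polynomial time a family $\mathcal{F}$ of at most $4(|E|+r)^3$ many $r$-stars with the following property. If $\val(\mathcal{G})\leq m^{-7}$, then for any lists $(L_u)_{u\in U}$ of size at most $m^2$ each, there is a star in $\mathcal{F}$ on which $L_{u_0},\ldots,L_{u_{r-1}}$ disagree.
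\end{lemma}
\begin{proof}
Take a prime $Q$ between $|E|+r$ and $2(|E|+r)$. For each $w\in W$, number its edges $0,\ldots,\deg(w)-1$. For every $\alpha,\beta\in\mathbb{Z}_Q$, include the star whose $a$-th edge has the number $((\alpha+a\beta)\bmod Q)\bmod\deg(w)$.

Pick $w$ with probability $\deg(w)/|E|$. Let $\eta$ be the probability that two independent uniform edges $e=(u,w)$ and $e'=(u',w)$ at $w$ satisfy $\rho_e(L_u)\cap\rho_{e'}(L_{u'})\neq\emptyset$. Consider the random labeling in which every $u$ takes a uniform label from $L_u$, and every $w$ picks a uniform edge $e'=(u',w)$ and takes a uniform label from $\rho_{e'}(L_{u'})$. An arbitrary label is used whenever a list is empty. This labeling satisfies an expected fraction of at least $\eta/m^4$ of the edges, so $\eta\leq m^{-3}$.

Now pick $\alpha$ and $\beta$ uniformly as well. Given $w$, any two entries of the resulting star are independent, and each of them equals any particular edge with probability at most $2/\deg(w)$. Thus, the lists fail to disagree with probability at most $\binom r2\cdot4\eta\leq2/m<1$.
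\end{proof}

\subsection{The decoding game} \label{subsec:game}

\paragraph{Labeled rounds.} From now on, every round is labeled by a vertex $u\in U$ and by pairwise disjoint sets $A_1,\ldots,A_m\subseteq\Sigma$, called \emph{pieces}, some of which may be empty. For a labeling $\sigma$, let $S_\sigma$ be the set that contains, for every round, the new node $v_i$ if and only if $\sigma(u)\in A_i$. Since the pieces are disjoint, $S_\sigma$ has congestion at most $1$.

\paragraph{Constructing the game.} The \emph{game} for a position $z$ and a vertex $u$ is a branching sequence of rounds, all labeled by $u$. Its first round is played at $z$, and the next round is played separately at each successor of the previous one. Along every branch, we maintain a \emph{residual set} $B_i\subseteq\Sigma$ for each day, which is initially $\Sigma$. When we move to a successor, every day that is not blocked removes its piece from its residual set.

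With $g=\lceil\log|\Sigma|\rceil$, each branch consists of $2g$ \emph{sweeps} of $m$ rounds each. At the start of a sweep, we form the bipartite graph that joins each day $i$ to the labels in $B_i$. We split day $i$ into $\lceil|B_i|/m\rceil$ vertices, each taking at most $m$ of its edges. All degrees are now at most $m$, so by K\"onig's theorem, the edges can be properly colored with $m$ colors. In the $t$-th round of the sweep, the piece of day $i$ consists of the labels joined to it in color $t$. The pieces of a single round are therefore pairwise disjoint. Moreover, the $m$ pieces of day $i$ partition $B_i$, and each has size at most $\lceil|B_i|/m\rceil$.

An \emph{outcome} $o$ is the position at the end of a branch, together with its residual sets $B_i(o)$. A game has at most $2^{2gm^2}$ outcomes, and creates at most $2^{2gm^2}$ clients. Day $i$ is \emph{decoded} in $o$ when $|B_i(o)|\leq m$. The list $L(o)$ is the union of the residual sets of all decoded days, so that $|L(o)|\leq m^2$.

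\begin{lemma} \label{lem:game}
Every outcome $o$ of the game for $z$ and $u$ has the following properties:
\begin{enumerate}
\item All but at most $8\kappa$ days are decoded.
\item For every labeling $\sigma$, if $S_\sigma$ does not cover $o_i$, then it does not cover $z_i$, and $\sigma(u)\in B_i(o)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the branch leading to $o$, call a day \emph{stalled} in a sweep when it is blocked in more than $m/4$ of its rounds. At most $\kappa$ days are blocked per round, so at most $4\kappa$ days are stalled per sweep. Suppose that day $i$ starts a sweep with $|B_i|>m$ and is not stalled. Only its blocked pieces survive, so its residual set shrinks to a size of at most
\[ \frac m4\cdot\Big\lceil\frac{|B_i|}{m}\Big\rceil ~\leq~ \frac{|B_i|}{2}. \]
Since $|\Sigma|\leq2^g$, a day that is not decoded must be stalled in more than $g$ of the $2g$ sweeps. There are at most $2g\cdot4\kappa/g=8\kappa$ such days.

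For the second property, note that $o_i$ lies in the subtree of $z_i$. In addition, every label outside $B_i(o)$ belongs to the piece of some node on the path from $z_i$ to $o_i$. If $\sigma(u)$ were such a label, that node would be in $S_\sigma$.
\end{proof}

\subsection{Merging outcomes in stages} \label{subsec:stages}

To overload a client, we need more than $\kappa$ days that have made mutually inconsistent commitments. Describing one outcome takes roughly $m^2$ bits. Combining $\kappa$ independent outcomes would thus give $\log N\approx\kappa^3$, and an exponent of only $1/3$. Instead, we repeatedly split the days $r$ ways, with all $r$ games starting from the same position. After $s$ stages, there are $r^s$ mutually inconsistent days, but only $rs$ outcomes to describe.

\begin{lemma} \label{lem:reduction}
Let $r\geq2$ and $s\geq1$ be integers such that $m=r^s$ satisfies $\kappa=\lfloor\frac{m-1}{8s+1}\rfloor\geq1$. Given a Label Cover instance $\mathcal{G}$, let
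\[ \Gamma ~=~ s\log|E|+srm^2\log|\Sigma|. \]
In $2^{O(\Gamma)}$ time, we can construct a tree cut instance with $m$ trees of height $O(sm\log|\Sigma|)$, such that:
\begin{enumerate}
\item If $\val(\mathcal{G})=1$, then some cut has congestion at most $1$.
\item If $\val(\mathcal{G})\leq m^{-7}$, then every cut has congestion greater than $\kappa$.
\end{enumerate}
\end{lemma}

The remainder of this subsection proves the lemma.

\paragraph{The construction.} Identify the days with $\mathbb{Z}_r^s$, and write $i[b]$ for the $b$-th coordinate of day $i$. Let $\mathcal{F}$ be the family of stars from Lemma~\ref{lem:tuples}. For $b=0,\ldots,s$, we define a collection of \emph{stage-$b$ positions}, each equipped with a set of at least $m-8\kappa b$ \emph{active} days. The only stage-$0$ position consists of the roots, with all days active.

For each $b\in[s]$ and each stage-$(b-1)$ position $z$, we construct one game for $z$ and $u$, for every $u\in U$. We then enumerate all stars $(e_0,\ldots,e_{r-1})\in\mathcal{F}$, and all sequences $o^0,\ldots,o^{r-1}$ such that $o^a$ is an outcome of the game for $z$ and $u_a$, and such that the lists $L(o^0),\ldots,L(o^{r-1})$ disagree on the star. Each such choice yields one stage-$b$ position $z'$, as follows.

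Given a shift $\theta\in\mathbb{Z}_r$, say that day $i$ \emph{follows} the outcome $o^{i[b]+\theta}$. As $\theta$ ranges over $\mathbb{Z}_r$, every day follows every outcome exactly once. By Lemma~\ref{lem:game}, there is thus a shift for which at most $8\kappa$ days follow an outcome in which they are not decoded. We fix such a shift, and set
\[ z'_i ~=~ o^{i[b]+\theta}_i \qquad\text{for every day } i. \]
A day is active in $z'$ when it is active in $z$ and decoded in the outcome it follows. This merging step creates no new nodes or clients.

Finally, for every stage-$s$ position $z$, we attach a new terminal as a child of $z_i$ for each active day $i$, and create a new \emph{final client} who owns these terminals. There are no other terminals. Every final client owns at least $m-8\kappa s\geq\kappa+1$ of them.

\paragraph{Size.} Every stage-$(b-1)$ position gives rise to $|U|\leq|E|$ games and to at most $|\mathcal{F}|\cdot2^{2grm^2}$ stage-$b$ positions. Hence, both the number of clients and the construction time are $2^{O(\Gamma)}$. Each stage adds at most $2gm$ levels, so the height is at most $2gms+1$.

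\paragraph{Completeness.} Suppose that $\sigma$ satisfies all edges. We prove by induction on $b$ that, in every stage-$b$ position,
\begin{equation} \label{eq:invariant}
\text{all active days whose nodes are not covered by $S_\sigma$ agree on coordinates } 1,\ldots,b.
\end{equation}
There is nothing to prove for $b=0$. Let $z'$ be obtained from $z$ as above, using a star with center $w$. Let $i$ and $i'$ be active days whose nodes in $z'$ are not covered, and let $o^a$ and $o^{a'}$ be the outcomes they follow. By Lemma~\ref{lem:game}, the nodes $z_i$ and $z_{i'}$ are not covered either, so $i$ and $i'$ agree on their first $b-1$ coordinates. Both days are decoded in the outcomes they follow, so the same lemma gives $\sigma(u_a)\in L(o^a)$ and $\sigma(u_{a'})\in L(o^{a'})$. Therefore,
\[ \sigma(w) ~\in~ \rho_{e_a}(L(o^a))\cap\rho_{e_{a'}}(L(o^{a'})). \]
Since the lists disagree, we must have $a=a'$. This means that $i[b]=i'[b]$, proving~\eqref{eq:invariant}.

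For $b=s$, it follows that $S_\sigma$ leaves at most one terminal of each final client uncovered. Adding these terminals to $S_\sigma$ results in a cut of congestion at most $1$.

\paragraph{Soundness.} Suppose that $\val(\mathcal{G})\leq m^{-7}$, and that $S$ is a cut of congestion at most $\kappa$. We show by induction that every stage has a position that is free with respect to $S$. This holds for stage $0$. Let $z$ be a free stage-$(b-1)$ position. By Lemma~\ref{lem:free}, for every $u\in U$, the game for $z$ and $u$ has a free outcome $o(u)$. By Lemma~\ref{lem:tuples}, applied to the lists $L(o(u))$, there is a star in $\mathcal{F}$ on which $L(o(u_0)),\ldots,L(o(u_{r-1}))$ disagree. Our construction has merged these outcomes into a stage-$b$ position. Each node of this position is taken from a free outcome, so the position is free.

Now consider a free stage-$s$ position. The terminals of its final client have uncovered parents, so all of them must belong to $S$. There are at least $\kappa+1$ such terminals, which is a contradiction. This completes the proof of Lemma~\ref{lem:reduction}.

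\subsection{Setting the parameters} \label{subsec:params}

We compose Lemma~\ref{lem:reduction} with Lemma~\ref{lem:tardy} or with Lemma~\ref{lem:wt}. Since $(2\kappa+4)^H=2^{O(\Gamma)}$ for $H=O(sm\log|\Sigma|)$, both compositions take $2^{O(\Gamma)}$ time and produce an instance with $\log N=O(\Gamma)$. In either model, an approximation within factor $\kappa/2$ distinguishes between $\val(\mathcal{G})=1$ and $\val(\mathcal{G})\leq m^{-7}$. It remains to obtain $\mathcal{G}$ from a 3SAT formula, whose size $\nu$ we assume to be sufficiently large. In all three cases below, satisfiable formulas lead to $\val(\mathcal{G})=1$.

\paragraph{Proof of Theorem~\ref{thm:hard}, item 1.} Fix a constant $s$ with $\frac{s}{2s+2}>\frac12-\eps$, and let $r=\lceil(\log\nu)^{1/(2s+2)}\rceil$. Apply Lemma~\ref{lem:mr} with $\delta=r^{-1/\gamma}\leq\frac1{16}$, followed by Lemma~\ref{lem:ds} with the constant $t=\lceil56s\gamma\rceil$. For an unsatisfiable formula, the resulting value is at most
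\[ (4\delta)^{t/4} ~\leq~ \delta^{t/8} ~\leq~ r^{-7s} ~=~ m^{-7}. \]
The repeated instance has $\log|E|=O(\log\nu)$ and $\log|\Sigma|=O(r)$. Hence, $\Gamma=O(\log\nu+r^{2s+2})=O(\log\nu)$, and the reduction runs in polynomial time. Finally, $\kappa=\Omega(r^s)=\Omega((\log\nu)^{s/(2s+2)})$, so $\kappa/2\geq(\log N)^{1/2-\eps}$.

\paragraph{Proof of Theorem~\ref{thm:hard}, item 2.} Let $r=2$ and $s=\lceil\frac12\log\log\nu\rceil$, so that $m=\Theta(\sqrt{\log\nu})$. We use $\delta=\frac1{16}$ and $t=14s$, for which $(4\delta)^{t/4}=m^{-7}$. The repeated instance has $\log|E|=O(s\log\nu)=O(sm^2)$ and $\log|\Sigma|=O(s)$. Hence,
\[ \Gamma ~=~ O(s^2m^2) ~=~ O(\log\nu\cdot(\log\log\nu)^2). \]
The function $y\mapsto\sqrt y/(\log y)^2$ is eventually increasing, and $\log N=O(s^2m^2)$. It follows that $\sqrt{\log N}/(\log\log N)^2=O(m/s)=O(\kappa)$, as required.

\paragraph{Proof of Theorem~\ref{thm:const}.} Let $s=1$ and $r=m$, and use $\delta=\frac1{16}$ and $t=\lceil14\log m\rceil$. For fixed $m$, we have $\Gamma=O(\log\nu)$. By Lemma~\ref{lem:tardy}, satisfiable formulas lead to $K^*\leq1$, and unsatisfiable ones lead to $K^*\geq\lfloor\frac{m-1}{9}\rfloor+1=\lceil\frac m9\rceil$.

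\section{Concluding Remarks}
\label{sec:conclusion}

Our results place the approximation threshold of fair repetitive scheduling with general costs at $(\log N)^{1/2\pm o(1)}$. They also separate the tardy-jobs and weighted-tardiness measures from completion time. We close with three questions that our arguments do not settle.

\paragraph{The remaining gap.} Theorem~\ref{thm:lottery} shows that our rounding is optimal, up to a constant, relative to its relaxation. For arbitrary algorithms, Theorems~\ref{thm:alg} and~\ref{thm:hard} still differ by a factor of $(\log\log N)^2$. Can a stronger relaxation achieve $o(\sqrt{\log N})$?

\paragraph{Tardy jobs with small processing times.} Lemma~\ref{lem:tardy} uses processing times that have polynomially many bits but are exponentially large, whereas the unit-time case is solvable in polynomial time~\cite{Heeger23}. What is the best ratio for the tardy-jobs model when processing times are bounded by a polynomial in $N$?

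\paragraph{Unweighted tardiness.} Total tardiness generalizes completion time and is a special case of weighted tardiness. Lemma~\ref{lem:wt} needs weights in order to make delays of very different lengths equally costly. Does the unweighted problem admit a constant-factor approximation?

\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:wt}} \label{app:wt}

\paragraph{Laying out a tree.} Delete all non-root nodes whose subtree contains no terminal. Every remaining non-root node $v$ receives a scale $\Lambda_v$ and a \emph{block} of time $[d_v,\,d_v+(\kappa+2)\Lambda_v)$. A terminal has $\Lambda_v=1$. For any other node, $\Lambda_v$ is the smallest power of two that is at least the total length of its children's blocks, and these blocks are placed consecutively starting at $d_v+\Lambda_v$. The blocks of the root's children are placed consecutively starting at time~$1$, and they occupy the integer times $1,\ldots,T$. The block of a non-terminal is at most $2\kappa+4$ times as long as those of its children together, so $T\leq n(2\kappa+4)^H$.

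The \emph{critical time} of a terminal $y$ is $\theta_y=d_y+1$. If $y$ lies in the subtree of $v$, then
\begin{equation} \label{eq:critical}
d_v+\Lambda_v ~\leq~ \theta_y ~<~ d_v+2\Lambda_v.
\end{equation}
Otherwise, $\theta_y$ lies outside the block of $v$. The start times $d_v$ are distinct, and no time of the form $\theta_y+1$ is a start time or a critical time.

\paragraph{The jobs.} Let $M$ be the largest scale over all trees, or $1$ if there are no terminals. All jobs have unit length. The owner of $v$ receives a job with due date $d_v$ and integer weight $M/\Lambda_v$. For every $t\in[T]$ that is not a start time, we create a new client with a \emph{filler} job of weight $\kappa M+1$. Its due date is $t$, unless $t=\theta_y+1$ for some terminal $y$, in which case its due date is $\theta_y$. Every client that still has no job on some day receives a job of weight zero. Such jobs can be placed last, and we ignore them below. By construction, the number of jobs due by time $t\in[T]$ is $t+1$ when $t$ is critical, and $t$ otherwise.

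\paragraph{From cuts to schedules.} Let $S$ be a cut of congestion at most $1$. Give every $v\in S$ the deadline $d_v+2\Lambda_v$, and let the deadline of any other job be its due date. By~\eqref{eq:critical}, for every critical time, some job that is due by that time now has a later deadline. Thus, for every $t$, at most $t$ jobs have a deadline of at most $t$, and all deadlines can be met. Only the jobs in $S$ are then tardy, each at a cost of at most $2M$. Hence, $K^*\leq2M$.

\paragraph{From schedules to cuts.} Consider a solution of value at most $\kappa M$, in which all fillers are necessarily on time. Let $S$ be the set of nodes whose jobs cost at least $M$. Its congestion is at most $\kappa$, and we claim that it is a cut.

For a terminal $y$, one of the $\theta_y+1$ jobs due by time $\theta_y$ completes after this time. It must be the job of a node $v$, with $d_v\leq\theta_y<C_v$. Since this job costs at most $\kappa M$, we have $C_v\leq d_v+\kappa\Lambda_v$. Therefore, $\theta_y$ lies in the block of $v$, which means that $y$ lies in the subtree of $v$. By~\eqref{eq:critical}, the tardiness of $v$ exceeds $\Lambda_v$, so $v\in S$ and $y$ is covered. Consequently, if every cut has congestion greater than $\kappa$, then $K^*>\kappa M$. \qed

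\end{document}
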